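\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathscr S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the smoothing effects of quadratic semigroups]{A short proof of the gains of integrability and local smoothing effects of quadratic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

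\begin{abstract}
Alphonse and Bernier proved that the semigroup generated by an accretive quadratic operator maps $L^{\fp}$ to $L^{\fq}\cap C^\infty$ for all $1\le\fp\le\fq\le\infty$ when its singular space lies in the graph of a linear map, with short-time bounds on all derivatives. We give a short proof of this theorem, with the same exponents and a slightly better weight. The kernel of the semigroup is a Gaussian $ae^{i\Phi}$, and $\im\Phi$ is the dissipation along a complex classical trajectory. This gives one lower bound on $\im\Phi$, from which the theorem follows by the inequalities of Young and Cauchy. We also give a direct proof of the reciprocal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
An evolution equation whose dissipation is degenerate may still regularize its solutions, because transport carries every direction of the phase space into the dissipative ones. Quadratic equations
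$$\partial_tu+q^wu=0,\qquad t\ge0,\ x\in\R^n,$$
form a class in which this mechanism can be described exactly \cite{HP09,HPV17,HPV18,Alp21,AB23b}. Here $q(X)=QX\cdot X$ is a complex-valued quadratic form on $\R^{2n}$, the matrix $Q$ is symmetric with $R:=\re Q\ge0$, and
$$q^w=\sum_{j,k=1}^{2n}Q_{jk}Z_jZ_k,\qquad Z=(x,D_x),\quad D_x=-i\nabla_x.$$
With its maximal domain, $-q^w$ generates a contraction semigroup $T_t=e^{-tq^w}$ on $L^2(\R^n)$. This semigroup preserves the Schwartz space, and
\begin{equation}\label{eq:wp}
u\in\Sch(\R^n)\quad\Longrightarrow\quad (t\mapsto T_tu)\in C^1\big([0,\infty);\Sch(\R^n)\big).
\end{equation}
These well-posedness statements are due to H\"ormander \cite[pp.~425--426 and Thm~4.2]{Hor95}, see also \cite{Wah22}. They are the only facts about quadratic operators that we use without proof.

The directions which escape the dissipation form the \emph{singular space} of Hitrik and Pravda-Starov \cite{HP09},
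$$S=\bigcap_{\ell\ge0}\Ker\big(R(\im F)^\ell\big)\subset\R^{2n},\qquad\text{where}\quad F=JQ,\quad J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.$$
The \emph{global index} $k_0$ is the least $k\ge0$ such that the intersection over $0\le\ell\le k$ already equals $S$.

\subsection{Main results}
Our purpose is to give a short proof of the main theorem of Alphonse and Bernier \cite[Thm~1.7]{AB23a}, in the following form.

\begin{theorem}\label{thm:main}
Assume that $\re q\ge0$ and that $S\subset\{(x,Gx)\ |\ x\in\R^n\}$ for some real $n\times n$ matrix $G$. For all $t>0$ and $1\le\fp\le\fq\le\infty$, the operator $e^{-tq^w}$ extends to a bounded operator from $L^{\fp}(\R^n)$ to $L^{\fq}(\R^n)$ whose range consists of $C^\infty$ functions. Moreover, there is $C>0$, depending only on $q$ and $G$, such that for all $0<t\le1$, $m\ge0$ and $u\in L^{\fp}(\R^n)$,
\begin{equation}\label{eq:main}
\big\|\langle Gx\rangle^{-m}\,\dd^m(e^{-tq^w}u)\big\|_{L^{\fq}}\le\frac{C^{1+m}}{t^{(k_0+\frac12)m+c_{\fp,\fq}}}\,\sqrt{m!}\,\|u\|_{L^{\fp}},
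\end{equation}
where, with $\fr=(1-\fp^{-1}+\fq^{-1})^{-1}\in[1,\infty]$,
$$c_{\fp,\fq}=\begin{cases}\frac n{2\fr}(2k_0+\fr-1)&\text{if }1\le\fr\le2,\\[3pt]\frac n2(2k_0+1)\big(1-\frac1{\fr}\big)&\text{if }2<\fr\le\infty.\end{cases}$$
\end{theorem}

\begin{remark}
In \cite{AB23a} the weight is $(\langle Gx\rangle+\langle{}^{\mathrm t}Gx\rangle)^{-m}$. It is smaller than ours, so \eqref{eq:main} contains their estimate.
\end{remark}

\begin{remark}\label{rem:ext}
The extension is given by the absolutely convergent integral \eqref{eq:kernel} below. For $\fp<\infty$ it is the unique continuous extension from $\Sch(\R^n)$. For $\fp=\infty$ it is the unique extension which turns bounded almost everywhere convergence into pointwise convergence.
\end{remark}

The subspace $S$ lies in a graph if and only if the projection $(x,\xi)\mapsto x$ is injective on $S$, that is, $S\cap(\{0\}\times\R^n)=\{0\}$. This condition is also necessary \cite[Thm~1.10]{AB23a}. We reprove this too, so that the characterizations in \cite[Thms~1.1 and~1.6]{AB23a} are recovered in full.

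\begin{theorem}\label{thm:recip}
Assume that $\re q\ge0$ and that $e^{-q^w}$ maps $L^2(\R^n)$ into $L^{\fq}_{\mathrm{loc}}(\R^n)$ for some $\fq>2$, as it does if it maps $L^2(\R^n)$ into $C^0(\R^n)$ or $L^{\fq}(\R^n)$. Then $S\cap(\{0\}\times\R^n)=\{0\}$.
\end{theorem}

\subsection{Heuristic}
Take $n=1$ and $q=(\xi-x)^2$, so that $G=1$ and $k_0=0$. The kernel of $T_t$ is $(4\pi t)^{-1/2}e^{i\Phi}$, with
$$\Phi=\frac{x^2-y^2}2+i\,\frac{(x-y)^2}{4t},\qquad\text{and}\qquad\im\Phi=t\,|\partial_x\Phi-x|^2=t\,|\partial_y\Phi+y|^2.$$
The last identities survive in general as the inequality
\begin{equation}\label{eq:intro}
\im\Phi\gtrsim t^{2k_0+1}\big(|\nabla_x\Phi-Gx|^2+|\nabla_y\Phi+Gy|^2\big).
\end{equation}
Indeed, $(y,-\nabla_y\Phi)$ and $(x,\nabla_x\Phi)$ are the endpoints of a complex classical trajectory, and $\im\Phi$ is the total dissipation along it. A trajectory which dissipates little stays close to $S+iS$, hence to the complexified graph of $G$.

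We prove \eqref{eq:intro} in Section~\ref{sec:phase} and use it twice. It makes the kernel decay like a Gaussian in each variable when the other is fixed, which gives the $L^{\fp}\to L^{\fq}$ bounds (Section~\ref{sec:int}). It also controls the kernel when $x$ is moved into the complex domain, which gives all the derivatives at once (Section~\ref{sec:smooth}). The reciprocal is proved in Section~\ref{sec:recip}.

\subsection{Further discussion of earlier approaches}
The only previous proof of Theorem~\ref{thm:main} known to us is that of \cite{AB23a}. It writes $T_t$ as a product of seven operators and estimates them separately. The factorization relies on the quantitative polar decomposition of \cite{AB23b}, on H\"ormander's calculus of Gaussian Fourier integral operators, on the Mehler formula and on a Strang splitting. None of these is needed here.

The idea of working with the kernel is discussed in \cite[\S1.4]{AB23a}. It is set aside there because the Gaussian decay might be degenerate in $x$ or in $y$, in which case the oscillations would matter. Inequality \eqref{eq:intro} shows that this does not happen. Closest in spirit to our argument is the work of White \cite{Whi21}. For $S=\{0\}$, he estimates the kernel by means of an FBI transform and applies Young's inequality, which gives $\|T_t\|_{L^{\fp}\to L^{\fq}}\lesssim t^{-(2k_0+1)n}$.

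Several ingredients are classical, and we prove them only to keep the argument self-contained. The Gaussian form of the kernel, the exact Egorov relation and the positivity of the complex flow belong to the theory of the oscillator semigroup \cite{Fol89,Hor95}; see \cite{Vio24,Gia26} for recent accounts. The Taylor expansion producing $t^{2k_0+1}$ is the usual short-time observability argument under a Kalman condition \cite{Sei88}. Versions of it for quadratic operators appear in \cite{HPV17,HPV18,Alp21,AB23b}. Our contribution is to turn it into \eqref{eq:intro} and to deduce the whole theorem from that inequality.

\subsection{Notations}
\begin{enumerate}
\item On $\C^d$, the product $X\cdot Y=\sum X_jY_j$ is bilinear and $|X|^2=X\cdot\overline X$. Matrices and multilinear forms carry the operator norm, $\dd^m$ is the $m$-th Fr\'echet derivative, and $\langle x\rangle=(1+|x|^2)^{1/2}$.
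\item We write $\eps=t^{2k_0+1}$, $S_\C=S+iS$, and $\kappa_t=e^{-2itF}$ for the complex Hamiltonian flow. Since $Q$ is symmetric, $\kappa_t$ is symplectic: $J\kappa_tX\cdot\kappa_tY=JX\cdot Y$.
\item In Sections~\ref{sec:phase}--\ref{sec:smooth}, the positive constants $c,C$ depend only on $q$ and $G$ and may change from line to line.
\end{enumerate}

\section{A lower bound on the phase}\label{sec:phase}

The following theorem gathers everything we need to know about the semigroup.

\begin{theorem}\label{thm:kernel}
Under the assumptions of Theorem~\ref{thm:main}, for each $0<t\le1$ there are $a_t\in\C$ and a complex quadratic form $\Phi_t$ such that
\begin{equation}\label{eq:kernel}
T_tu(x)=a_t\int_{\R^n}e^{i\Phi_t(x,y)}u(y)\,\dd y,\qquad u\in\Sch(\R^n),
\end{equation}
and, for all $x,y\in\R^n$,
\begin{equation}\label{eq:key}
\im\Phi_t(x,y)\ge c\eps\big(|\nabla_x\Phi_t(x,y)-Gx|^2+|\nabla_y\Phi_t(x,y)+Gy|^2\big).
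\end{equation}
The mixed Hessian $\partial_x\partial_y\Phi_t$ is invertible, and with $\delta_t=|\det\partial_x\partial_y\Phi_t|^{-1}$ we have
\begin{equation}\label{eq:sizes}
c\eps^n\le\delta_t\le Ct^n,\qquad|a_t|\le C\delta_t^{-1/2},\qquad|\Phi_t(z,0)|\le C|z|^2/\eps\quad(z\in\C^n).
\end{equation}
\end{theorem}

We begin with three lemmas. They only require $\re q\ge0$, except where the matrix $G$ appears.

\begin{lemma}\label{lem:S}
In $\C^{2n}$ we have $S_\C=\bigcap_{\ell=0}^{k_0}\Ker(RF^\ell)$. This space is invariant under $F$, and $F=i\im F$ on it.
\end{lemma}

\begin{proof}
Since $F=JR+i\im F$, the matrices $F$ and $i\im F$ agree on $\Ker R$. By induction on $k$, the subspaces $\bigcap_{\ell\le k}\Ker(RF^\ell)$ and $\bigcap_{\ell\le k}\Ker(R(\im F)^\ell)$ of $\C^{2n}$ coincide, and $F^{k+1}=(i\im F)^{k+1}$ on them. The second one is defined by real equations, so it equals $S_\C$ for $k=k_0$. Finally, $S$ is contained in $\Ker R$ and invariant under $\im F$ by definition.
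\end{proof}

\begin{lemma}\label{lem:diss}
Let $t\ge0$, $X=(y,\eta)\in\C^{2n}$ and $(x,\xi)=\kappa_tX$. Then
\begin{equation}\label{eq:diss}
\frac12\im(\xi\cdot\overline x-\eta\cdot\overline y)=\int_0^t|\sqrt R\,\kappa_sX|^2\,\dd s.
\end{equation}
If $S$ lies in the graph of $G$ and $t\le1$, then
\begin{equation}\label{eq:obs}
\int_0^t|\sqrt R\,\kappa_sX|^2\,\dd s\ge c\eps\big(|\xi-Gx|^2+|\eta-Gy|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The trajectory $X_s=\kappa_sX$ solves $\dot X_s=-2iJQX_s$, so
$$\frac{\dd}{\dd s}\,JX_s\cdot\overline{X_s}=2i(Q+\overline Q)X_s\cdot\overline{X_s}=4i\,|\sqrt R\,X_s|^2.$$
As $JX\cdot\overline X=2i\im(\eta\cdot\overline y)$, integrating gives \eqref{eq:diss}.

Let $\nu(X)$ be the distance from $X$ to $S_\C$. A linear map $M$ which vanishes on $S_\C$ satisfies $|MX|\le|M|\,\nu(X)$. By Lemma~\ref{lem:S}, this applies to $X\mapsto\eta-Gy$, to $X\mapsto\xi-Gx$ and to $\sqrt RF^{k_0+1}\kappa_s$, whose norms are bounded for $s,t\in[0,1]$. The first two cases reduce \eqref{eq:obs} to
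\begin{equation}\label{eq:obs2}
\int_0^t|\sqrt R\,X_s|^2\,\dd s\ge c\,t^{2k_0+1}\nu(X)^2.
\end{equation}
The third bounds the remainder in Taylor's formula:
$$\sqrt R\,X_{t\sigma}=\sum_{\ell=0}^{k_0}\frac{(-2it)^\ell}{\ell!}\,\sigma^\ell\sqrt RF^\ell X+O\big(t^{k_0+1}\nu(X)\big),\qquad0\le\sigma\le1.$$
All norms on polynomials of degree at most $k_0$ are equivalent. Hence the norm of the sum in $L^2([0,1],\dd\sigma)$ is at least $ct^{k_0}\sum_{\ell\le k_0}|\sqrt RF^\ell X|$. By Lemma~\ref{lem:S}, the last sum is a norm on $\C^{2n}/S_\C$, so it is at least $c\nu(X)$. The remainder can thus be absorbed when $t$ is smaller than some $t_0>0$, which proves \eqref{eq:obs2} for $t\le t_0$. The case $t_0\le t\le1$ follows because the integral is nondecreasing in $t$.
\end{proof}

\begin{lemma}\label{lem:egorov}
For $u\in\Sch(\R^n)$ and $t\ge0$, we have $ZT_tu=\kappa_tT_tZu$, where $T_t$ acts on each of the $2n$ components of $Zu$.
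\end{lemma}

\begin{proof}
The relations $[Z_j,Z_k]=iJ_{jk}$ give $Zq^w=q^wZ+2iFZ$. By \eqref{eq:wp}, the function $v(s)=\kappa_{-s}ZT_su$ is $C^1$ with values in $\Sch(\R^n)^{2n}$, and it solves $v'=-q^wv$. Hence $v(t)=T_tv(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Fix $0<t\le1$, and let $(A\ \ B)$ be the upper block row of $\kappa_t$. Since $\kappa_0=I_{2n}$, we have $|A|\le C$ and $|B|\le Ct$.

\medskip
\noindent\emph{$\triangleright$ Step 1: The phase.}
Apply Lemma~\ref{lem:diss} with $y=0$. Then $x=B\eta$ and $|\xi|\le C|\eta|$, so
$$c\eps|\eta|^2\le|\xi|\,|x|\le C|\eta|\,|B\eta|.$$
Thus $B$ is invertible and $|B^{-1}|\le C/\eps$. Consequently, for each $(x,y)\in\C^{2n}$ there is exactly one pair $(\xi,\eta)$ with $(x,\xi)=\kappa_t(y,\eta)$. It depends linearly on $(x,y)$, and $\eta=B^{-1}(x-Ay)$. We set
$$\Phi_t(x,y)=\frac12(\xi\cdot x-\eta\cdot y).$$
As $\kappa_t$ is symplectic, any two such quadruples satisfy $\xi\cdot x'-\eta\cdot y'=\xi'\cdot x-\eta'\cdot y$. In other words, the linear map $(x,y)\mapsto(\xi,-\eta)$ is symmetric, so it is the gradient of $\Phi_t$:
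\begin{equation}\label{eq:gen}
(x,\xi)=\kappa_t(y,\eta)\quad\iff\quad(\xi,-\eta)=\nabla\Phi_t(x,y).
\end{equation}
For real $x$ and $y$, the left-hand side of \eqref{eq:diss} is $\im\Phi_t(x,y)$. Therefore \eqref{eq:obs} is exactly \eqref{eq:key}.

From $\nabla_y\Phi_t=-B^{-1}(x-Ay)$ we get $\delta_t=|\det B|$, which lies between $c\eps^n$ and $Ct^n$. When $y=0$ we have $|\xi|\le C|\eta|\le C|x|/\eps$, which gives the last bound in \eqref{eq:sizes}.

\medskip
\noindent\emph{$\triangleright$ Step 2: The kernel.}
Let $K$ be the distribution kernel of $T_t$. Lemma~\ref{lem:egorov} reads
$$(xK,D_xK)=\kappa_t\,(yK,-D_yK).$$
The equivalence \eqref{eq:gen} is an equivalence between two linear systems with constant coefficients, so it also applies to vectors of distributions. It gives $D_{x,y}K=(\nabla\Phi_t)K$. Hence $e^{-i\Phi_t}K$ has zero gradient and is a constant $a_t$. Since $\im\Phi_t\ge0$, the kernel is bounded, and \eqref{eq:kernel} follows.

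\medskip
\noindent\emph{$\triangleright$ Step 3: The amplitude.}
Let $g(y)=e^{-|y|^2/2}$. We have $\Phi_t(0,y)=\frac12B^{-1}Ay\cdot y$, where $B^{-1}A=\partial_y^2\Phi_t$ is symmetric with nonnegative imaginary part. Thus $T_tg(0)$ is a Gaussian integral, and
$$|T_tg(0)|=\frac{(2\pi)^{n/2}\,|a_t|}{|\det(I_n-iB^{-1}A)|^{1/2}}=\frac{(2\pi)^{n/2}\,|a_t|\,\delta_t^{1/2}}{|\det(B-iA)|^{1/2}}.$$
The left-hand side is bounded for $t\le1$ by \eqref{eq:wp}, and so is $|\det(B-iA)|$. Hence $|a_t|\le C\delta_t^{-1/2}$.
\end{proof}

\section{Gains of integrability}\label{sec:int}

We now estimate a positive operator which dominates $T_t$. Half of the decay of the kernel is kept in reserve for the derivatives. For $0<t\le1$, set
$$H_t(x,y)=|a_t|\,e^{-\frac12\im\Phi_t(x,y)},\qquad\mathcal H_tv(x)=\int_{\R^n}H_t(x,y)v(y)\,\dd y.$$

\begin{proposition}\label{prop:young}
For each $x\in\R^n$, the function $H_t(x,\cdot)$ belongs to $L^1\cap L^\infty$. For all $1\le\fp\le\fq\le\infty$, we have $\|\mathcal H_t\|_{L^{\fp}\to L^{\fq}}\le Ct^{-c_{\fp,\fq}}$.
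\end{proposition}

\begin{proof}
For fixed $y$, the vector $\nabla_y\Phi_t+Gy$ is an affine function of $x$. For fixed $x$, the vector $\nabla_x\Phi_t-Gx$ is an affine function of $y$. Their linear parts are the mixed Hessian and its transpose. So \eqref{eq:key} and the elementary Gaussian bound of Lemma~\ref{lem:gauss} give
$$\sup_y\int_{\R^n}e^{-\frac12\im\Phi_t}\,\dd x+\sup_x\int_{\R^n}e^{-\frac12\im\Phi_t}\,\dd y\le C\eps^{-n/2}\delta_t.$$
The integrand is at most $1$, and $|a_t|\le C\delta_t^{-1/2}$. Hence, for every $\fr\in[1,\infty]$, the $L^{\fr}$ norms of $H_t(\cdot,y)$ and $H_t(x,\cdot)$ are at most
$$\Lambda=C\,\eps^{-\frac n{2\fr}}\,\delta_t^{\frac1{\fr}-\frac12},$$
with $C$ independent of $\fr$. By Young's inequality (Lemma~\ref{lem:young}), $\|\mathcal H_t\|_{L^{\fp}\to L^{\fq}}\le\Lambda$ for $\fr$ as in Theorem~\ref{thm:main}. If $\fr\le2$, we use $\delta_t\le Ct^n$ and get $\Lambda\le Ct^{-\frac n{2\fr}(2k_0+\fr-1)}$. If $\fr>2$, we use $\delta_t\ge c\eps^n$ and get $\Lambda\le C\eps^{-\frac n2(1-\frac1{\fr})}$. In both cases $\Lambda\le Ct^{-c_{\fp,\fq}}$.
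\end{proof}

\section{Local smoothing effects}\label{sec:smooth}

The same operator $\mathcal H_t$ controls every derivative of $T_tu$ pointwise.

\begin{proposition}\label{prop:cauchy}
Let $0<t\le1$ and $u\in L^{\fp}(\R^n)$ with $1\le\fp\le\infty$. The right-hand side of \eqref{eq:kernel} converges absolutely for all $x\in\C^n$ and defines an entire function $f$. For $x\in\R^n$, we have $|f(x)|\le\mathcal H_t|u|(x)$ and
\begin{equation}\label{eq:pointwise}
|\dd^mf(x)|\le C^m\big(|Gx|+\sqrt{m/\eps}\,\big)^m\,\mathcal H_t|u|(x),\qquad m\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Let $x,y\in\R^n$ and $z\in\C^n$. Since $\Phi_t$ is a quadratic form,
$$\Phi_t(x+z,y)=\Phi_t(x,y)+\nabla_x\Phi_t(x,y)\cdot z+\Phi_t(z,0).$$
By \eqref{eq:key} and the arithmetic-geometric mean inequality,
$$|\nabla_x\Phi_t\cdot z|\le|Gx|\,|z|+|\nabla_x\Phi_t-Gx|\,|z|\le|Gx|\,|z|+\frac12\im\Phi_t(x,y)+\frac{C|z|^2}\eps.$$
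Together with the last bound in \eqref{eq:sizes}, this gives
$$\big|a_te^{i\Phi_t(x+z,y)}\big|\le e^{|Gx||z|+C|z|^2/\eps}\,H_t(x,y).$$
As $H_t(x,\cdot)\,u$ is integrable, $f$ is entire by dominated convergence, and
$$|f(x+z)|\le e^{|Gx||z|+C|z|^2/\eps}\,\mathcal H_t|u|(x).$$
Let $h_1,\dots,h_m$ be unit vectors and $\rho>0$. Cauchy's inequality for the function $s\mapsto f(x+s_1h_1+\dots+s_mh_m)$ on the polydisc $\{|s_j|\le\rho\}\subset\C^m$ yields
$$|\dd^mf(x)(h_1,\dots,h_m)|\le\rho^{-m}\,e^{m\rho|Gx|+Cm^2\rho^2/\eps}\,\mathcal H_t|u|(x).$$
For $\rho^{-1}=|Gx|+\sqrt{m/\eps}$, the exponent is at most $(1+C)m$, and \eqref{eq:pointwise} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<t\le1$ and $u\in L^{\fp}(\R^n)$, define $T_tu$ by \eqref{eq:kernel}. This function is smooth by Proposition~\ref{prop:cauchy}. For $m\ge1$ we have $|Gx|+\sqrt{m/\eps}\le2\langle Gx\rangle\sqrt{m/\eps}$ and $m^m\le e^mm!$. Therefore, for all $m\ge0$,
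$$\langle Gx\rangle^{-m}\,|\dd^mT_tu(x)|\le C^m\,t^{-(k_0+\frac12)m}\,\sqrt{m!}\;\mathcal H_t|u|(x).$$
Taking $L^{\fq}$ norms and applying Proposition~\ref{prop:young} gives \eqref{eq:main}. The case $m=0$ shows that $T_t$ is bounded from $L^{\fp}$ to $L^{\fq}$, and Remark~\ref{rem:ext} follows by density and dominated convergence. For $t>1$, apply the result at time $1$ to the form $tq$, whose singular space is also $S$.
\end{proof}

\section{The reciprocal}\label{sec:recip}

If $S$ contains a vertical direction, an almost orthogonal family of Gaussians is mapped to modulations of a single function. Their sum then concentrates near a hyperplane.

\begin{proof}[Proof of Theorem~\ref{thm:recip}]
We may assume $2<\fq<\infty$. Suppose that $(0,\theta)\in S$ with $\theta\ne0$. Let $g(x)=e^{-|x|^2/2}$ and $f_t=T_tg$.

\medskip
\noindent\emph{$\triangleright$ Step 1: $f_1(0)\neq0$.}
If $(x,\xi)=\kappa_t(y,iy)$ with $y\in\C^n$, then $\im(\xi\cdot\overline x)\ge|y|^2$ by \eqref{eq:diss}. So $y\mapsto x$ is invertible, and $\xi=\Gamma_tx$ for a matrix $\Gamma_t$ depending continuously on $t$. Since $Zg=(xg,ixg)$, Lemma~\ref{lem:egorov} gives $D_xf_t=(\Gamma_tx)f_t$. It follows that $(q^wf_t)(0)=\lambda(t)f_t(0)$ for a continuous function $\lambda$. Hence $f_1(0)=\exp(-\int_0^1\lambda)\ne0$.

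\medskip
\noindent\emph{$\triangleright$ Step 2: Modulations.}
By Lemma~\ref{lem:S}, the nonzero vector $Y=(y_0,\eta_0)=\kappa_{-1}(0,\theta)$ equals $e^{-2\im F}(0,\theta)$, so it is real. Let $L=JY\cdot Z=\eta_0\cdot x-y_0\cdot D_x$. Lemma~\ref{lem:egorov} gives, for $u\in\Sch(\R^n)$,
$$(\theta\cdot x)\,T_1u=J\kappa_1Y\cdot\kappa_1T_1Zu=T_1Lu.$$
The functions $g_s(x)=e^{is\eta_0\cdot(x-sy_0/2)}g(x-sy_0)$ satisfy $\partial_sg_s=iLg_s$. Thus $\partial_sT_1g_s=i(\theta\cdot x)T_1g_s$, that is, $T_1g_s=e^{is\theta\cdot x}f_1$.

\medskip
\noindent\emph{$\triangleright$ Step 3: Concentration.}
Let $v_N=g_1+\dots+g_N$. Since $|\langle g_j,g_k\rangle_{L^2}|=\pi^{n/2}e^{-(j-k)^2|Y|^2/4}$, we have $\|v_N\|_{L^2}\lesssim N^{1/2}$. Choose a ball $\Omega$ centered at $0$ on which $|f_1|\ge|f_1(0)|/2$. On the slab $\{x\in\Omega\ |\ |\theta\cdot x|\le1/N\}$, whose measure is $\gtrsim1/N$, we have
$$|T_1v_N|=|f_1|\,\Big|\sum_{k=1}^Ne^{ik\theta\cdot x}\Big|\ge\frac N4\,|f_1(0)|.$$
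So $\|T_1v_N\|_{L^{\fq}(\Omega)}\gtrsim N^{1-1/\fq}$. But $T_1:L^2(\R^n)\to L^{\fq}(\Omega)$ is bounded by the closed graph theorem. Hence $N^{1-1/\fq}\lesssim N^{1/2}$ for all $N$, which contradicts $\fq>2$.
\end{proof}

\section{Appendix}

\subsection{A Gaussian integral}

\begin{lemma}\label{lem:gauss}
If $M\in\mathrm{GL}_n(\C)$ and $w\in\C^n$, then $\int_{\R^n}e^{-|Mx+w|^2}\,\dd x\le\pi^{n/2}\,|\det M|^{-1}$.
\end{lemma}

\begin{proof}
For $n=1$, use $|Mx+w|\ge|M|\,|x+\re(w/M)|$. In general, multiplying $M$ and $w$ on the left by a unitary matrix, we may assume that $M$ is upper triangular. Then integrate in $x_1,x_2,\dots,x_n$ in this order, applying the case $n=1$ each time.
\end{proof}

\subsection{Young's inequality for integral operators}

\begin{lemma}\label{lem:young}
Let $1\le\fp\le\fq\le\infty$ and $\fr^{-1}=1-\fp^{-1}+\fq^{-1}$. If $\|H(\cdot,y)\|_{L^{\fr}}\le\Lambda$ and $\|H(x,\cdot)\|_{L^{\fr}}\le\Lambda$ for all $x,y$, then the operator with kernel $H$ has norm at most $\Lambda$ from $L^{\fp}$ to $L^{\fq}$.
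\end{lemma}

\begin{proof}
For fixed $\fr$, the endpoint cases $\fp=1$ and $\fq=\infty$ are the inequalities of Minkowski and H\"older. The other cases follow by Riesz--Thorin interpolation.
\end{proof}

\end{document}
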